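\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:alg}}
\newtheorem*{thmC}{Theorem \ref{thm:unique}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}

\title[The complexity of decomposing nilpotent groups]
{The complexity of decomposing finitely generated nilpotent groups}
\author{Claude}
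\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deciding whether a finitely generated nilpotent group has a nontrivial direct decomposition is NP-complete. Torsion-free groups of class two can be decomposed completely in polynomial time, while for torsion-free groups of class three the problem is already NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Many decision problems for finitely generated nilpotent groups can be solved quickly. When the class and the number of generators are bounded, the word, conjugacy and membership problems all take polynomial time \cite{MMNV}. Direct decompositions of finite groups can also be found in polynomial time. This was shown by Kayal and Nezhmetdinov \cite{KN} for multiplication tables, and by Wilson \cite{Wilson} for permutation groups and their quotients.

Infinite nilpotent groups are harder to decompose, since their indecomposable factors are not unique. Baumslag \cite{Baumslag} showed that even the number of factors can vary, although by a theorem of Oger \cite{Oger} there are only finitely many decompositions up to isomorphism. Baumslag, Miller and Ostheimer \cite{BMO} gave an algorithm for decomposing a finitely generated torsion-free nilpotent group, with no estimate of its running time. They asked whether torsion can be allowed, whether some form of the algorithm is practical, and whether the factors are unique when there is no abelian direct factor.

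In this paper we determine the complexity of the problem, with torsion allowed and with no bound on the class. Let $Tr_1(n,\Z)$ be the group of upper unitriangular $n\times n$ integer matrices. A group will be given as $G=H/N$, by generators of a subgroup $H\le Tr_1(n,\Z)$ and elements of $H$ whose normal closure is $N$. Entries are written in binary, and $n$ is part of the input. Every finitely generated nilpotent group can be given in this way. For fixed $c$, a finite presentation of a group of class at most $c$ can be converted to this form in polynomial time.

We write $h(G)$ for the Hirsch length of $G$, and $r(G)$ for the torsion-free rank of the image of $Z(G)$ in $G/[G,G]$. For torsion-free $G$, the number $r(G)$ is the dimension of a largest abelian direct factor of the rational closure.

\begin{thmA}
The problem of deciding whether a finitely generated nilpotent group $G$ has a nontrivial direct decomposition is NP-complete. With an NP oracle one can express $G$ in polynomial time as a product of directly indecomposable subgroups. The problem is NP-hard already for groups of class $2$, and for torsion-free groups of class $3$ with $r(G)=3$, whether they are given by matrices or by finite presentations.
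\end{thmA}

\begin{thmB}
There is a deterministic algorithm which expresses a finitely generated torsion-free nilpotent group $G$, given by an input of length $\ell$, as a product of directly indecomposable subgroups in time $2^{h(G)/3}\ell^{O(1)}$. If $G$ has class at most $2$, or if $r(G)\le2$, it takes time $\ell^{O(1)}$.
\end{thmB}

Thus for torsion-free groups of class at most $c$ with $r(G)\le r$, the problem is in P when $\min(c,r)\le 2$ and is NP-complete otherwise. When torsion is allowed, it is in P for class $1$ and NP-complete from class $2$ on. Under the Exponential Time Hypothesis the factor $2^{h(G)/3}$ cannot be lowered to $2^{o(h(G))}$. The same methods settle the question about uniqueness.

\begin{thmC}
Let $G$ be a finitely generated torsion-free nilpotent group. If $G$ has class at most $2$, or if $r(G)\le1$, then its indecomposable direct factors are unique up to order and isomorphism. This fails for a group of class $3$ with $r(G)=2$ and no nontrivial abelian direct factor. For all $k,l\ge2$, some finitely generated torsion-free group of class $3$ with no nontrivial abelian direct factor is a product both of $k$ and of $l$ indecomposable groups.
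\end{thmC}

We follow \cite{BMO} in passing from the rational closure to $G/Z(G)$ and then to $G$. The results of that paper are not used, and for the last step we need a different criterion (see Remark \ref{rem:lifts}). The commutative algebra in Section \ref{sec:free} is the ring of scalars, or centroid, of a bilinear map, as in Myasnikov \cite{Myasnikov} and Wilson \cite{Wilson}. The idea of merging provisional factors also appears in \cite{Wilson}. Our examples extend Baumslag's device of adjoining roots \cite{Baumslag}. They have relatives among torsion-free abelian groups of finite rank, whose decompositions have been studied by means of graph colorings; see \cite{BS}.

Section \ref{sec:background} supplies the basic algorithms. In Section \ref{sec:free} we describe all direct decompositions of a torsion-free group in terms of a list of finite abelian groups, and we prove Theorem \ref{thm:alg}. Section \ref{sec:torsion} shows that the general problem is in NP. The examples of Section \ref{sec:examples} complete the proofs of Theorems \ref{thm:main} and \ref{thm:unique}.

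We do not know how much of Theorem \ref{thm:alg} survives in the presence of torsion. Any extension must allow for the fact that decomposing a finite cyclic group amounts to factoring its order.

\section{Background material about unitriangular groups and lattices}
\label{sec:background}

The \emph{size} of an object is the number of bits used to write it. Groups are written as lists of generators and vector spaces as bases. An object is \emph{short} if its size is bounded by a fixed polynomial in the length of the input. We use two known results.
\begin{itemize}
\item Systems of linear equations over $\Q$ or $\Z$ can be solved, and Smith normal forms with their transforming matrices can be found, in polynomial time \cite{KB}.
\item The primitive idempotents of a finite dimensional commutative $\Q$-algebra, given by structure constants, can be found in deterministic polynomial time \cite{LS}.
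\end{itemize}

We also use the Malcev correspondence (see Chapter 6 of \cite{Segal}). For $H\le Tr_1(n,\Z)$, the $\Q$-span $\fh$ of $\log H$ is a Lie algebra of dimension $h(H)$. It is generated by the logarithms of any generators of $H$, and $\exp\fh$ is the rational closure of $H$. The homomorphisms $H\to\Q$ are the maps $\lambda\circ\log$, where $\lambda$ is a linear form vanishing on $\fh'=[\fh,\fh]$. If $G=H/N$, then the torsion subgroup of $G$ is $\tau(G)=(H\cap\exp\fn)/N$, and $\fg=\fh/\fn$ is the Lie algebra of $G/\tau(G)$. For torsion-free $G$ and an ideal $\fa$ of $\fg$ we put
\[ G[\fa]=\{x\in G:\log x\in\fa\}. \]
Then $Z(G)=G[\fz]$, where $\fz$ is the center of $\fg$.

The Magnus embedding represents the free nilpotent group of rank $k$ and class $c$ faithfully in $Tr_1(1+k+\dots+k^c,\Z)$. Evaluating relators in this representation gives the conversion mentioned in the introduction. If a finitely presented group is only known to be nilpotent, a bound for its class can be found by enumerating consequences of the relators. Our algorithms therefore apply to such presentations too, though without the time bounds.

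The subgroup algorithms below use the familiar method of sifting; compare \cite{MMNV}. Since the class is unbounded, we have to check that the entries stay short.

The \emph{level} of a matrix position $(i,j)$ with $i<j$ is $j-i$. Order the positions first by level and then by $i$. The \emph{leading position} of a triangular matrix is the first of these positions at which it is nonzero. A unitriangular matrix $y\ne1$, its logarithm and its unitriangular conjugates have the same leading position $\pi$ and the same leading entry $y_\pi$. For any unitriangular $x$, the matrices $xy$ and $x$ agree before $\pi$, and $(xy)_\pi=x_\pi+y_\pi$. The \emph{pivots} of $\fh$ are the leading positions of its nonzero elements. It follows that an element of $\exp\fh$ is determined by its entries at the pivots.

For rational unitriangular $x$, let $\|x\|$ be the maximum of $1$ and the numbers $|x_{ij}|^{1/(j-i)}$ for $i<j$. Then $\|xy\|\le\|x\|+\|y\|$. Suppose that the leading position of $b$ has level $w$, and let $\lambda\in\Q$. An entry of level $d$ of $b^\lambda=\sum_i\binom{\lambda}{i}(b-1)^i$ is a sum of at most $2^d$ terms. Each is at most $|\binom{\lambda}{i}|\,\|b\|^d$ in absolute value, for some $i\le d/w$. Since $|\binom{\lambda}{i}|\le\max(1,|\lambda|)^i$, we get $\|b^\lambda\|\le2\max(1,|\lambda|)^{1/w}\|b\|$. Hence for $R\ge1$,
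\begin{equation}\label{eq:norm}
|\lambda|\le R+\|x\|^w\quad\Longrightarrow\quad\|xb^\lambda\|\le5R\,\|b\|\,\|x\|.
\end{equation}

\begin{lem}\label{lem:size}
Let $x\in\exp\fh$ be an integer matrix whose pivot entries are at most $R\ge1$ in absolute value. Then the size of $x$ is bounded by a polynomial in $n$, $\log R$ and the size of $\fh$.
\end{lem}
\begin{proof}
Compute an echelon basis $(v_\pi)$ of $\fh$, indexed by the pivots, with leading entries $1$. Start with $y=1$, and for each pivot in order replace $y$ by $y(\exp v_\pi)^{x_\pi-y_\pi}$. At the end $y=x$. By (\ref{eq:norm}), $\|x\|\le(5R\max_\pi\|\exp v_\pi\|)^{n^2}$.
\end{proof}

An \emph{echelon sequence} in $H$ consists of one element $b_\pi\in H$ for each pivot $\pi$, with leading position $\pi$ and leading entry $\beta_\pi>0$. To \emph{sift} $x\in Tr_1(n,\Z)$, take the pivots in order and replace $x$ by $xb_\pi^{-\lfloor x_\pi/\beta_\pi\rfloor}$. This takes polynomial time by (\ref{eq:norm}), and leaves a remainder whose entry at each pivot $\pi$ lies in $[0,\beta_\pi)$.

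The sequence is a \emph{basis} of $H$ if every $\beta_\pi$ is as small as possible. In that case $x\in H$ if and only if its remainder is $1$. A basis is \emph{reduced} if each $b_\pi$ has been sifted at the pivots after $\pi$. If $K\le H$ has the same Lie algebra as $H$, then $|H:K|=\prod_\pi\beta_\pi(K)/\beta_\pi(H)$.

\begin{prop}\label{prop:tools}
Given $H\le Tr_1(n,\Z)$, one can compute in polynomial time:
\begin{enumerate}
\item the Lie algebra $\fh$ and a reduced basis of $H$;
\item the normal closure of a given finite subset of $H$;
\item the subgroup $H\cap\exp\fa$, for a given ideal $\fa$ of $\fh$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(4)] if $K$ has index at most $t$ in $H\cap\exp\fa$, then the size of a reduced basis of $K$ is bounded by a polynomial in $\log t$ and the sizes of $H$ and $\fa$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V_w$ be the span of the left-normed brackets of length $w$ in the logarithms of the generators. A basis of $V_w$ can be selected from the brackets of a basis of $V_{w-1}$ with these logarithms. The $w$th term of the lower central series of $\fh$ is $V_w+V_{w+1}+\cdots$, so we can select brackets which give bases of the lower central factors. List them by increasing length. Let $c_1,\dots,c_h$ be the corresponding group commutators, and put $u_i=\log c_i$. Then $u_1,\dots,u_h$ is a basis of $\fh$, and $[\fh,u_i]$ lies in the span of $u_{i+1},\dots,u_h$. Each $c_i$ is a word of length less than $2^{n+1}$, so it is short by the triangle inequality.

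Let $\delta$ be a short common denominator of the structure constants for this basis. Put $E=\delta(n!)^3$ and $\Lambda=\sum\Z Eu_i$, so that $[\Lambda,\Lambda]\subseteq(n!)^3\Lambda$. In Dynkin's form of the Baker--Campbell--Hausdorff formula, the denominators in degree less than $n$ divide $(n!)^3$. Hence $\exp\Lambda$ is a group. Removing the coordinates one at a time shows that it is generated by the $c_i^E$, so it lies in $H$. Thus for any $v\in\fh$ we can find in polynomial time an integer $e>0$ with $\exp(ev)\in H$.

Choose one such $e$ for all members of an echelon basis of $\fa$ with leading entries $1$. Then $\beta_\pi(K)\le et$, and (4) follows from Lemma \ref{lem:size}.

The same choice for $\fa=\fh$ gives a short echelon sequence in $H$ with all $\beta_\pi=e$. Sift the generators of $H$ and the conjugates $b_\pi^{-1}b_\rho b_\pi$ for $\pi<\rho$. Suppose that some remainder $y$ is not $1$, and let $\pi$ be its leading position. Replace $b_\pi$ by an element $b_\pi^ky^l$ with leading entry $\gcd(\beta_\pi,y_\pi)$ and $|k|,|l|\le e$. Sift this element at the later pivots, and start again. A replacement at least halves some $\beta_\pi$, so there are at most $n^2\log_2e$ replacements. By Lemma \ref{lem:size}, one polynomial bounds the sizes of all the sequences that occur.

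When the process stops, the $b_\pi$ generate $H$. Each $b_\pi$ conjugates $\langle b_\rho:\rho>\pi\rangle$ into itself, and hence onto itself by the maximal condition. So every element of $H$ is an ordered product of powers of the $b_\pi$, and we have a basis. Reducing it gives (1).

For (2), we enlarge the given list by conjugates of its members by generators of $H$, one at a time. At first we adjoin a conjugate only if it enlarges the Lie algebra of the subgroup generated. After at most $n^2$ steps this Lie algebra $\mathfrak k$ is $H$-invariant. From then on we adjoin a conjugate if it enlarges the subgroup. Each such step at least halves the index in $Tr_1(n,\Z)\cap\exp\mathfrak k$, which is a short number by (1). All elements used are words of polynomial length in the input. The final subgroup is normal, again by the maximal condition.

For (3), put $\fa_i=\fa+\Q u_i+\dots+\Q u_h$ and $K_i=H\cap\exp\fa_i$. Then $K_1=H$, and $K_{i+1}$ is the kernel of a computable homomorphism $\lambda:K_i\to\Q$. If $\lambda\neq0$, the Euclidean algorithm gives $z\in K_i$ such that $\lambda(z)$ generates the image. The kernel is the normal closure in $K_i$ of the elements $xz^{-\lambda(x)/\lambda(z)}$, where $x$ runs over the generators of $K_i$. After each step we pass to a reduced basis. By (4), the sizes do not build up.
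\end{proof}

In particular we can test membership and equality for subgroups of $G=H/N$, and compute $h(G)$ and $|\tau(G)|$, in polynomial time.

We write $d(A)$ for the least number of generators of an abelian group $A$, with $d(0)=0$. The next lemma rests on the usual stable range argument for $\Z/q\Z$. It does not require $q$ to be factored.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item A matrix in $\SL_r(\Z/q\Z)$ can be lifted to $\SL_r(\Z)$ in polynomial time.
\item Let $M$ be free abelian of finite rank, and let $\varphi:M\to A_1\oplus\dots\oplus A_k$ be onto, where $A_i=\Z^{s_i}\oplus T_i$ with $T_i$ finite. Suppose that $\rho_i\ge d(T_i)$ and $\sum(s_i+\rho_i)=\rank M$. Then one can find in polynomial time a decomposition $M=\bigoplus M_i$ with $\rank M_i=s_i+\rho_i$ and $\varphi(M_i)\le A_i$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\gcd(a,b,q)=1$ and $y$ is the largest divisor of $q$ prime to $a$, then $a+yb$ is a unit modulo $q$. The number $y$ is found by taking greatest common divisors. So if the entries of a row generate $\Z/q\Z$, we can make its first entry a unit by adding multiples of the others. Gaussian elimination therefore writes a matrix of determinant $1$ as a product of $O(r^2)$ elementary matrices. Lifting each of them, with off-diagonal entry in $[0,q)$, proves (1).

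For (2), put $T=\bigoplus T_i$. Preimages of the standard generators of the groups $\Z^{s_i}$ form a basis of a complement to $\varphi^{-1}(T)$. We may thus assume that all $s_i=0$ and that $M=\Z^r$ with $r\ge1$. Put $q=|T|$, and let $\psi:\Z^r\to T$ be a direct sum of surjections $\Z^{\rho_i}\to T_i$. Find integer matrices $P,Q$ with $\varphi P=\psi$ and $\psi Q=\varphi$. Put $W=1-PQ$. Then $\varphi W=0$, and the $r\times2r$ matrix $(P\mid W)$ has a right inverse.

Work modulo $q$. Add multiples of later columns to the first column so that its top entry becomes a unit, and clear the entries below it by row operations. The matrix obtained by omitting the first row and column still has a right inverse, so we can continue. In the end the left half is triangular with units on the diagonal. Undoing the row operations, we obtain an invertible matrix $PV+WY$ with $V$ unitriangular. So $C=P+WYV^{-1}$ is invertible modulo $q$, and $\varphi C=\psi$.

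Multiply one column of $C$ by $(\det C)^{-1}$, and lift the result by (1). The columns of the lift form a basis of $\Z^r$. The first $\rho_1$ of them map into $T_1$, the next $\rho_2$ into $T_2$, and so on.
\end{proof}

\section{Direct factors of torsion-free groups}
\label{sec:free}

Throughout this section $G$ is finitely generated, torsion-free and nilpotent. We put $Z=Z(G)$ and $M=\Hom(Z,\Z)$. We shall cut $G/Z$ into blocks which no direct decomposition of $G$ can divide, and then determine how the blocks can be distributed among the factors.

The bracket gives a bilinear map $\fg/\fz\times\fg/\fz\to\fg'$ with zero radical. Let $\Omega$ be the algebra of pairs $(e,e')\in\End(\fg/\fz)\times\End(\fg')$ such that
\[ e'[x,y]=[ex,y]=[x,ey]\qquad\text{for all }x,y. \]
Each of $e,e'$ determines the other. The algebra is commutative, because $[efx,y]=[fx,ey]=[x,fey]=[fex,y]$. So we can compute its primitive idempotents $e_1,\dots,e_m$ in polynomial time. If $G$ is abelian then $m=0$.

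For $S\subseteq[m]=\{1,\dots,m\}$, put $e_S=\sum_{j\in S}e_j$. Let $\fx_S$ be the preimage in $\fg$ of $e_S(\fg/\fz)$. The defining identity shows that $\fx_S$ is the centralizer of $\fx_{S^c}$, where $S^c$ is the complement of $S$. Thus $\fx_S$ is a subalgebra, and it is an ideal since $\fg=\fx_S+\fx_{S^c}$. Put $X_S=G[\fx_S]$. Then
\[ X_\emptyset=Z,\qquad X_S\cap X_{S'}=X_{S\cap S'},\qquad[X_S,X_{S^c}]=1. \]
Each $e_j(\fg/\fz)$ carries a nonzero alternating map, so it has dimension at least $2$. The nonzero ideals $\fx_{\{j\}}'=e_j'\fg'$ are independent, and each meets $\fz$. Hence
\begin{equation}\label{eq:m}
m\le h(G)/3.
\end{equation}

The following lemma will be applied twice.

\begin{lem}\label{lem:merge}
Let $K_1,\dots,K_m$ be normal subgroups of a group $\Gamma$. Put $K_S=\bigcap_{j\in S}K_j$, with $K_\emptyset=\Gamma$. There is a partition $\mathcal P$ of $[m]$ such that $\Gamma\to\prod_{P\in\mathcal P}\Gamma/K_P$ is onto, and such that every set $I$ with $K_IK_{I^c}=\Gamma$ is a union of parts. It can be found with polynomially many tests of the form $K_SK_{S'}=\Gamma$.
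\end{lem}
\begin{proof}
We begin with the partition into singletons, and maintain the second property. Call a family $\mathcal F$ of parts independent if $\Gamma\to\prod_{P\in\mathcal F}\Gamma/K_P$ is onto. This holds exactly when $K_PK_{S\setminus P}=\Gamma$ for all $P\in\mathcal F$, where $S=\bigcup\mathcal F$. Subfamilies of independent families are independent.

If the whole partition is independent, we are done. Otherwise, delete parts one at a time to find a minimal dependent family $\mathcal F$. It has at least two members. Suppose that $K_IK_{I^c}=\Gamma$, and that $I$ contains some but not all members of $\mathcal F$. The members inside $I$ form an independent family, and so do those outside. Since $\Gamma$ maps onto $\Gamma/K_I\times\Gamma/K_{I^c}$, the family $\mathcal F$ is independent, a contradiction. We may therefore merge the members of $\mathcal F$ into one part and repeat.
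\end{proof}

First apply the lemma to $\Gamma=G$ and $K_S=X_{S^c}$. We call the resulting parts \emph{cells}. The map $G\to\prod_PG/K_P$ is onto and has kernel $Z$. So for every union $S$ of cells,
\begin{equation}\label{eq:cells}
X_S/Z=\prod_{P\subseteq S}X_P/Z,
\end{equation}
the direct product being over the cells in $S$. For such $S$ define
\[ L_S=\{\chi\in M:\chi\text{ extends to a homomorphism }X_S\to\Z\}. \]
The groups $X_P$ commute with one another. By (\ref{eq:cells}), extensions of $\chi$ to the separate $X_P$ combine to give an extension to $X_S$. Thus $L_S=\bigcap_{P\subseteq S}L_P$.

Now apply the lemma to $\Gamma=M$ and the subgroups $L_P$. This groups the cells into larger subsets of $[m]$, which we call \emph{blocks}. For a union $I$ of blocks put $A_I=M/L_I$. Let $s_I$ be the torsion-free rank of $A_I$, and $T_I$ its torsion subgroup. Then
\[ A_I=\bigoplus_{B\subseteq I}A_B,\qquad T_I=\bigoplus_{B\subseteq I}T_B, \]
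where $B$ runs over blocks. The rank of $L_{[m]}$ is $r(G)$, so $\rank M=s_{[m]}+r(G)$.

The blocks and the maps $M\to A_B$ can be computed in polynomial time. Indeed, Proposition \ref{prop:tools} computes any $X_S$ and performs the tests in $G$. The homomorphisms $X_S\to\Z$ are the linear forms on $\fx_S/\fx_S'$ which are integral on the logarithms of the generators. So the rest is linear algebra over $\Z$.

\begin{defn}
A pair $(I,\rho)\neq(\emptyset,0)$ is \emph{admissible} if $I$ is a union of blocks and $\rho$ is an integer with $\rho\ge d(T_I)$. It is \emph{reducible} if it equals $(I'\cup I'',\rho'+\rho'')$ for admissible pairs $(I',\rho')$ and $(I'',\rho'')$ with $I'\cap I''=\emptyset$. A \emph{pattern} is a list of admissible pairs $(I_i,\rho_i)$ in which the $I_i$ are pairwise disjoint, $\bigcup I_i=[m]$ and $\sum\rho_i=r(G)$.
\end{defn}

\begin{lem}\label{lem:lift}
Let $[m]$ be the disjoint union of $I_1,\dots,I_k$, each a possibly empty union of cells. Suppose that $M=\bigoplus M_i$, with $M_l\le L_{I_i}$ whenever $l\ne i$. Let $Z=\prod Z_i$ be the dual decomposition. Then one can find in polynomial time a decomposition $G=\prod G_i$ with $G_iZ=X_{I_i}$ and $G_i\cap Z=Z_i$.
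\end{lem}
\begin{proof}
Put $W_i=\prod_{l\ne i}Z_l$. The coordinates of the projection $Z\to W_i$ lie in $L_{I_i}$, so the projection extends to a homomorphism $p_i:X_{I_i}\to W_i$. Let $G_i$ be its kernel. Then $X_{I_i}=G_i\times W_i$ and $G_i\cap Z=Z_i$.

The $G_i$ commute with one another. Their product contains $Z$, so it is $G$ by (\ref{eq:cells}). Suppose that $g_1\cdots g_k=1$ with $g_i\in G_i$. By (\ref{eq:cells}) each $g_i$ lies in $Z$, hence in $Z_i$, and so each is $1$. Finally, $p_i$ is found by solving a linear system over $\Z$, and $G_i$ by Proposition \ref{prop:tools}(3).
\end{proof}

\begin{thm}\label{thm:pattern}
\begin{enumerate}
\item If $G=G_1\times\dots\times G_k$ with all $G_i\ne1$, then there is a pattern with $G_iZ=X_{I_i}$ and $r(G_i)=\rho_i$.
\item Every pattern arises from such a decomposition, and one can be computed from the pattern in polynomial time.
\item The factor $G_i$ is directly decomposable if and only if $(I_i,\rho_i)$ is reducible.
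\end{enumerate}
\end{thm}
\begin{proof}
(1) We have $\fg=\bigoplus\fg_i$. The projections induce orthogonal idempotents of $\Omega$ with sum $1$. Hence $[m]$ is a disjoint union of sets $I_i$ with $\fg_i+\fz=\fx_{I_i}$. Write $Z_i=Z(G_i)$. Taking logarithms of the components of an element gives
\[ X_{I_i}=G_i\times\prod_{l\ne i}Z_l,\qquad X_{I_i^c}=Z_i\times\prod_{l\ne i}G_l. \]
These two groups have product $G$, so $I_i$ is a union of cells.

Write $M=\bigoplus M_i$ with $M_i=\Hom(Z_i,\Z)$. Let $E_i\le M_i$ consist of the restrictions of the homomorphisms $G_i\to\Z$. It has rank $r(G_i)$. The last display shows that
\[ L_{I_i}=E_i\oplus\bigoplus_{l\ne i}M_l,\qquad M_i\le L_{I_i^c}. \]
Therefore $L_{I_i}+L_{I_i^c}=M$, and $I_i$ is a union of blocks. Also $A_{I_i}\cong M_i/E_i$. By the Smith normal form,
\begin{equation}\label{eq:rank}
d(T_{I_i})\le r(G_i),\qquad\rank M_i=s_{I_i}+r(G_i).
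\end{equation}
If $I_i=\emptyset$, then $G_i$ is abelian and $r(G_i)>0$. Since $r$ is additive on direct products, we have a pattern.

(2) Apply Lemma \ref{lem:lattice}(2) to $M\to\bigoplus A_{I_i}$. The resulting summands satisfy the hypothesis of Lemma \ref{lem:lift}, which gives $G=\prod G_i$. The proof of (\ref{eq:rank}) allows trivial factors, so $r(G_i)=\rho_i$. As $(I_i,\rho_i)\ne(\emptyset,0)$, no $G_i$ is trivial.

(3) If $G_i$ decomposes, apply (1) to the refined decomposition of $G$. Conversely, suppose that $(I_i,\rho_i)$ reduces to $(I',\rho')$ and $(I'',\rho'')$. In the notation of (1), the group $M_i$ maps onto $A_{I'}\oplus A_{I''}$. Split $M_i$ by Lemma \ref{lem:lattice}(2), keep the other $M_l$, and apply Lemma \ref{lem:lift}. As in (2), the factors belonging to $I'$ and $I''$ are nontrivial. Their product is a direct complement to $\prod_{l\ne i}Z_l$ in $X_{I_i}$. So is $G_i$, and the two complements are isomorphic.
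\end{proof}

\begin{lem}\label{lem:classtwo}
If $G$ has class at most $2$, then $T_B=0$ for every block $B$.
\end{lem}
\begin{proof}
Here $X_B/Z$ is free abelian, so $Z/[X_B,X_B]$ is a direct factor of the abelianization of $X_B$. Thus $L_B$ is the annihilator of $[X_B,X_B]$ in $M$, and $M/L_B$ is torsion-free.
\end{proof}

\begin{thm}\label{thm:alg}
There is a deterministic algorithm which expresses a finitely generated torsion-free nilpotent group $G$, given by an input of length $\ell$, as a product of directly indecomposable subgroups in time $2^{h(G)/3}\ell^{O(1)}$. If $G$ has class at most $2$, or if $r(G)\le2$, it takes time $\ell^{O(1)}$.
\end{thm}
\begin{proof}
We may assume that $G\ne1$. Compute the blocks and the groups $T_B$. Start from the pattern with the single pair $([m],r(G))$, and split reducible pairs until none is left. There are at most $m+r(G)$ splittings. Theorem \ref{thm:pattern} then gives the required decomposition. To test a pair for reducibility we can try all $I'$ and $\rho'$. With (\ref{eq:m}), this gives the first bound.

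In the two special cases the search can be avoided. If $I$ contains a block $B$ with $T_B=0$, then either $(I,\rho)$ is the irreducible pair $(B,0)$, or we can split off $(B,0)$. So assume that $I$ contains no such block. Any splitting then has $\rho',\rho''\ge1$.

If $G$ has class at most $2$, then $I=\emptyset$ by Lemma \ref{lem:classtwo}, and the pair is reducible exactly when $\rho\ge2$.

If $r(G)\le2$, then a splitting must have $\rho'=\rho''=1$, so $T_{I'}$ and $T_{I''}$ must be cyclic. Form the graph on the blocks in $I$ in which distinct blocks $B,B'$ are adjacent when $\gcd(|T_B|,|T_{B'}|)>1$. The pair is reducible exactly when $\rho=2$, each $T_B$ with $B\subseteq I$ is cyclic, and this graph is bipartite. We can test this, and find a splitting, in polynomial time.
\end{proof}

\begin{cor}\label{cor:unique}
If $G$ has class at most $2$, or if $r(G)\le1$, then the indecomposable direct factors of $G$ are unique up to order and isomorphism.
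\end{cor}
\begin{proof}
Let $J$ be the union of the blocks with $T_B\ne0$. A pattern of irreducible pairs contains $(B,0)$ for every block outside $J$. If $J=\emptyset$, its remaining pairs are $r(G)$ copies of $(\emptyset,1)$, and their factors are infinite cyclic. Otherwise our hypothesis and Lemma \ref{lem:classtwo} force $r(G)=1$, and the only remaining pair is $(J,1)$.

A factor $G_i$ with pair $(B,0)$ has center $D_B=G[\fz\cap\fx_B']$, because the center of $\fg_i$ lies in $\fg_i'=\fx_B'$. Fix a complement $W$ to $D_B$ in $Z$. Then $X_B=G_i\times W$, so $G_i\cong X_B/W$. A factor with pair $(J,1)$ is isomorphic to $X_J/\prod_{B\not\subseteq J}D_B$. Neither quotient depends on the decomposition.
\end{proof}

\section{Direct factors of groups with torsion}
\label{sec:torsion}

Now let $G=H/N$ be any finitely generated nilpotent group. It may have infinitely many direct decompositions, with factors of unbounded size. To place the problem in NP we show that each decomposition can be moved to a short one. The number $t=|\tau(G)|$ is short by Proposition \ref{prop:tools}, and a decomposition has at most $h(G)+\log_2t$ nontrivial factors.

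\begin{lem}\label{lem:short}
Let $G=G_1\times\dots\times G_k$ be torsion-free, and let $u$ be a short positive integer. There are two automorphisms of the form $x\mapsto x\varphi(x)^u$, with $\varphi\in\Hom(G,Z(G))$, whose composite takes each $G_i$ to a subgroup with a short Lie algebra.
\end{lem}
\begin{proof}
Discard the trivial factors, and use the notation of Theorem \ref{thm:pattern} and its proof. We write $Z$ additively. The groups $X_{I_i}$ have short generating sets, since they can be computed from the sets $I_i$ in polynomial time. An endomorphism $x\mapsto x\varphi(x)^u$ induces the identity on $G/Z$. It is therefore an automorphism as soon as it is bijective on $Z$, and it then preserves each $X_{I_i}$.

We first move the centers $Z_i$. Put $D=G[\fz\cap\fg']$ and $D_i=G[\fz\cap\fx_{I_i}']$. Since $\fx_{I_i}'=\fg_i'$, we have $D=\bigoplus D_i$, and $D_i$ is a direct summand of $Z_i$. Choose short bases of the $D_i$, and extend their union to a short basis of $Z$. The group $Z/D$ embeds in the free abelian group $G/G[\fg']$. Let $v$ be the order of the torsion subgroup of the cokernel. Then $v$ is short. If $\beta\in\End(Z)$ kills $D$, then $v\beta$ extends to a homomorphism $G\to Z$.

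Extend the chosen basis of each $D_i$ to a basis of $Z_i$. Together these form a second basis of $Z$. With the elements of $D$ listed first, its matrix with respect to the short basis is
\[ P=\begin{pmatrix}1&B\\0&C\end{pmatrix}. \]
After a change of sign we may assume that $\det C=1$. By Lemma \ref{lem:lattice}(1), there is a short matrix $P'$ of the same shape and of determinant $1$ with $P'\equiv P\pmod{uv}$. Then $P'P^{-1}=1+uv\beta$, where $\beta\in\End(Z)$ kills $D$. Let $\varphi$ extend $v\beta$. The map $x\mapsto x\varphi(x)^u$ acts on $Z$ as $P'P^{-1}$. After applying this automorphism, we may assume that every $Z_i$ has a short basis.

Put $W_i=\bigoplus_{l\ne i}Z_l$. The factor $G_i$ is the kernel of a homomorphism $p_i:X_{I_i}\to W_i$ extending the projection $Z\to W_i$. The extensions of this projection are the solutions of a short linear system over $\Z$. They form a coset of $\Hom(X_{I_i}/Z,W_i)$. This lattice has a short basis, and the coset has a short representative. Reducing the coordinates of $p_i$ modulo $u$, we find a short extension $p_i'$ with
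\[ p_i=p_i'+u\varphi_i,\qquad\varphi_i\in\Hom(X_{I_i}/Z,W_i). \]
By (\ref{eq:cells}), the $\varphi_i$ combine to give a homomorphism $\varphi:G\to Z$ which kills $Z$. The automorphism $\theta(x)=x\varphi(x)^u$ satisfies $p_i'\theta=p_i$ on $X_{I_i}$. Hence $\theta(G_i)=\ker p_i'$, and this group has a short Lie algebra.
\end{proof}

\begin{prop}\label{prop:short}
Let $G=H/N=G_1\times\dots\times G_k$. There is an automorphism $\theta$ of $G$ such that the preimage in $H$ of each $\theta(G_i)$ has a short generating set.
\end{prop}
\begin{proof}
Put $G^\flat=G/\tau(G)$. This is the direct product of the images of the $G_i$. Let $Y$ be the preimage of $Z(G^\flat)$ in $G$, and let $g$ be the number of given generators of $H$. Conjugation by an element of $Y$ moves each generator within its coset of $\tau(G)$. So $u=|Y:Z(G)|$ is at most $t^g$, and is short.

Since $Z(G^\flat)$ is free abelian, there is a homomorphism $\sigma:Z(G^\flat)\to Z(G)$ such that $\sigma(z)$ has image $z^u$. Any automorphism $x\mapsto x\varphi(x)^u$ of $G^\flat$, with $\varphi\in\Hom(G^\flat,Z(G^\flat))$, is induced by the endomorphism
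\[ x\mapsto x\,\sigma\bigl(\varphi(x\tau(G))\bigr) \]
of $G$. This endomorphism is the identity on $\tau(G)$, so it is an automorphism.

By Lemma \ref{lem:short}, there is thus an automorphism $\theta$ of $G$ such that each $\theta(G_i)$ has image $G^\flat[\fa_i]$, with $\fa_i$ a short ideal of $\fg$. Let $\widetilde\fa_i$ be the preimage of $\fa_i$ in $\fh$. The preimage of $\theta(G_i)\tau(G)$ in $H$ is $H\cap\exp\widetilde\fa_i$, and the preimage of $\theta(G_i)$ has index at most $t$ in it. Now apply Proposition \ref{prop:tools}(4).
\end{proof}

\begin{thm}\label{thm:NP}
The problem of deciding, given $G$ and $k$, whether $G$ is a direct product of $k$ nontrivial subgroups is in NP. With an NP oracle, a decomposition of $G$ into indecomposable factors can be found in polynomial time.
\end{thm}
\begin{proof}
A certificate consists of generators for subgroups $H_1,\dots,H_k$. Using Proposition \ref{prop:tools}, we check that $N<H_i\le H$, that the groups $G_i=H_i/N$ commute with one another and generate $G$, and that
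\[ \sum h(G_i)=h(G),\qquad\prod|\tau(G_i)|=|\tau(G)|. \]
Every decomposition into $k$ nontrivial factors passes these tests. By Proposition \ref{prop:short}, if there is such a decomposition then there is a short certificate.

Conversely, suppose that the tests succeed. Multiplication is then a surjective homomorphism $G_1\times\dots\times G_k\to G$. By the first equality its kernel is finite. So it maps $\prod\tau(G_i)$ onto $\tau(G)$ with the same kernel, and this kernel is trivial by the second equality.

With the oracle, find the largest possible $k$, and then construct a certificate bit by bit. The factors are indecomposable because $k$ is maximal.
\end{proof}

For abelian $G$ the decision problem is in P. An infinite abelian group is indecomposable exactly when $h(G)=1$ and $t=1$. A nontrivial finite one is indecomposable exactly when $t$ is a power of a prime $p$ and $|G:G^p|=p$. Primality can be tested in polynomial time \cite{AKS}.

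\section{Examples}
\label{sec:examples}

We now show that the problem of distributing the blocks can encode a coloring problem for an arbitrary uniform hypergraph. The proofs are direct, so that they also cover a version with torsion.

Let $V$ be a nonempty finite set of vertices. Let $\mathcal E$ be a family of $r$-element subsets, called edges, whose union is $V$. A set $I\subseteq V$ is \emph{balanced of degree} $\rho$ if $|C\cap I|=\rho$ for every edge $C$. Only $\emptyset$ has degree $0$, and only $V$ has degree $r$.

Label the edges by the first $|\mathcal E|$ primes $p_C$, and put $q_j=\prod_{C\ni j}p_C$. Let $F$ be free abelian with basis $f_1,\dots,f_r$. Order the vertices within each edge. By the Chinese remainder theorem, choose $v_j\in F$ with coordinates in $[0,q_j)$ such that $v_j\equiv f_l\pmod{p_C}$ whenever $j$ is the $l$th vertex of $C$.

Let $A$ be the additive abelian group generated by $F$ and symbols $a_j,b_j,s_j,c_j$ for $j\in V$, subject to one of the following sets of relations:
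\begin{align*}
\text{(i)}\quad&q_js_j=b_j+v_j;\\
\text{(ii)}\quad&q_js_j=v_j,\qquad q_jc_j=0.
\end{align*}
In both cases $F$ embeds in $A$. Let $t_j$ act on $A$ by
\[ a_j\mapsto a_j+b_j,\qquad s_j\mapsto s_j+c_j,\qquad b_j\mapsto b_j+q_jc_j, \]
fixing the other generators. These maps respect the relations and are commuting automorphisms. Let $G=G(\mathcal E)$ be the semidirect product of $A$ by the free abelian group on the $t_j$. Its Hirsch length is $4|V|+r$.

In case (i), $A$ is free on the $f_l,c_j,s_j,a_j$, and $G$ is torsion-free of class $3$. Its affine action on $A$ is faithful, and is unitriangular when the basis is taken in this order. In case (ii), $G$ has class $2$. It has the form $H/N$, where $H$ is the unitriangular affine group obtained by imposing no relations and letting $t_j$ fix $b_j$. Here $N$ is generated by the relators in (ii). So both groups can be written in our input form in polynomial time.

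In either case $[G,G]=\langle b_j,c_j:j\in V\rangle$. The group generated by the $t_j$ acts faithfully, so $Z=Z(G)$ is its group of fixed points in $A$. Now
\[ (t_j-1)(\alpha a_j+\sigma s_j)=\alpha b_j+\sigma c_j. \]
This vanishes in case (i) only if $\alpha=\sigma=0$, and in case (ii) only if $\alpha=0$ and $q_j\mid\sigma$. Hence
\[ Z=F\times(Z\cap[G,G]), \]
where the second factor is generated by the $c_j$ in case (i), and by the $b_j$ and $c_j$ in case (ii). In particular $r(G)=r$.

The nonabelian subgroups $Y_j=\langle t_j,a_j,s_j,Z\rangle$ commute with one another and generate $G$. It follows that $Y_j$ is the centralizer of the product of the others. By the calculation above, the centralizer of $t_j$ in $Y_j$ is $\langle t_j\rangle Z$.

\begin{lem}\label{lem:balanced}
Suppose that $G(\mathcal E)=G_1\times G_2$. Then each $Y_j$ lies in exactly one of $G_1Z$ and $G_2Z$. The set $I=\{j:Y_j\le G_1Z\}$ is balanced, and it is empty only if $G_1=1$. In particular, $G(\mathcal E)$ has no nontrivial abelian direct factor.
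\end{lem}
\begin{proof}
In a direct product, the centralizer of any subset is invariant under both projections. This applies to $Z$, to $Y_j$ and to $\langle t_j\rangle Z$. The infinite cyclic group $\langle t_j\rangle Z/Z$ is thus the direct product of its two projections, and one of them is trivial. Say that $t_j\in G_1Z$. The projection of $Y_j$ to $G_2$ lies in $Y_j$ and centralizes $t_j$. So it lies in $\langle t_j\rangle Z\cap G_2\le Z$, and therefore $Y_j\le G_1Z$. Since $G_1Z\cap G_2Z=Z$, the first assertion follows.

Identify $F$ with the image of $Z$ in $G^{\rm ab}=G_1^{\rm ab}\oplus G_2^{\rm ab}$. Then $F=F_1\oplus F_2$, where $F_i$ is the image of $Z(G_i)$. In $G^{\rm ab}$ we have $v_j=q_js_j$. For $j\in I$ the second component of $s_j$ lies in $F_2$, so $v_j\in F_1+q_jF_2$. In the same way $v_j\in F_2+q_jF_1$ for $j\notin I$.

For each edge $C$, the $v_j$ with $j\in C$ form a basis of $F/p_CF$. Hence $|C\cap I|\le\rank F_1$ and $|C\setminus I|\le\rank F_2$. Both sides add up to $r$, so $I$ is balanced of degree $\rank F_1$.

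Finally, $I$ is empty if and only if $G_1$ is abelian. In that case $G_1\cong F_1=0$.
\end{proof}

\begin{lem}\label{lem:realize}
Let $V$ be partitioned into nonempty balanced sets $I_1,\dots,I_k$, of degrees $\rho_1,\dots,\rho_k$. Then $G(\mathcal E)=G_1\times\dots\times G_k$, with $h(G_i)=4|I_i|+\rho_i$. If $I_i$ has no nonempty proper balanced subset, then $G_i$ is indecomposable.
\end{lem}
\begin{proof}
For each edge $C$, form a matrix modulo $p_C$ whose columns are the $v_j$ with $j\in C$. List those with $j\in I_1$ first, then those with $j\in I_2$, and so on. Change the sign of one column if necessary to make the determinant $1$. By the Chinese remainder theorem and Lemma \ref{lem:lattice}(1), these matrices have a common lift in $\SL_r(\Z)$. Its columns give a decomposition $F=\bigoplus F_i$ with $\rank F_i=\rho_i$.

For $j\in I_i$ we can now write $v_j=v_j'+q_jw_j$, with $v_j'\in F_i$ and $w_j\in F$. Replace the generator $s_j$ by $s_j-w_j$. This replaces $v_j$ by $v_j'$ in the relations, and leaves the formulas for the action unchanged. The group is then visibly the direct product of the subgroups $G_i$ generated by $F_i$ and the generators with index in $I_i$.

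If $G_i=K_1\times K_2$ with both factors nontrivial, then Lemma \ref{lem:balanced} attaches to $K_1$ and $K_2$ two disjoint nonempty balanced subsets of $I_i$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The problem of deciding whether a finitely generated nilpotent group $G$ has a nontrivial direct decomposition is NP-complete. With an NP oracle one can express $G$ in polynomial time as a product of directly indecomposable subgroups. The problem is NP-hard already for groups of class $2$, and for torsion-free groups of class $3$ with $r(G)=3$, whether they are given by matrices or by finite presentations.
\end{thm}
\begin{proof}
The upper bounds are Theorem \ref{thm:NP}. For the lower bounds take $r=3$, in either case (i) or case (ii). By Lemmas \ref{lem:balanced} and \ref{lem:realize}, $G(\mathcal E)$ is decomposable exactly when there is a balanced set of degree $1$ or $2$. Taking complements, this holds exactly when some set of vertices meets every edge once.

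This is the positive one-in-three satisfiability problem, which is NP-complete \cite{Schaefer}. We recall a standard reduction from 3-SAT, since its size matters below. The edges $\{a,b,x\}$ and $\{a,b,y\}$, with $a,b$ new vertices, force $x$ and $y$ to have the same truth value. Adding $\{x,y,c\}$, with $c$ new, forces both to be false. With a false vertex $o$, the edge $\{x,\bar x,o\}$ expresses negation. A clause $x\vee y\vee z$ is expressed by the edges $\{\bar x,a,b\}$, $\{b,y,c\}$, $\{c,d,\bar z\}$, with $a,b,c,d$ new.

Finally, replace each vertex by one copy for each of its occurrences, and force consecutive copies to be equal. The number of vertices is linear in the number of clauses, and each vertex lies in at most five edges. So the numbers $q_j$ are polynomially bounded. The defining presentation of $G(\mathcal E)$ therefore has polynomial length even when its relators are written out letter by letter.
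\end{proof}

The Exponential Time Hypothesis implies that 3-SAT with $s$ clauses cannot be decided in time $2^{o(s)}$ \cite{IPZ}. The groups just constructed have Hirsch length $O(s)$, which gives the following.

\begin{cor}
Under the Exponential Time Hypothesis, no algorithm decides the decomposability of torsion-free groups of class $3$ in time $2^{o(h(G))}\ell^{O(1)}$.
\end{cor}

\begin{thm}\label{thm:unique}
Let $G$ be a finitely generated torsion-free nilpotent group. If $G$ has class at most $2$, or if $r(G)\le1$, then its indecomposable direct factors are unique up to order and isomorphism. This fails for a group of class $3$ with $r(G)=2$ and no nontrivial abelian direct factor. For all $k,l\ge2$, some finitely generated torsion-free group of class $3$ with no nontrivial abelian direct factor is a product both of $k$ and of $l$ indecomposable groups.
\end{thm}
\begin{proof}
The first assertion is Corollary \ref{cor:unique}. For the others we use case (i), together with Lemmas \ref{lem:balanced} and \ref{lem:realize}.

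Let $\mathcal E$ be the graph consisting of two disjoint paths, each with three vertices. It has proper two-colorings with classes of sizes $2,4$ and of sizes $3,3$. Each class is balanced of degree $1$, so it has no nonempty proper balanced subset. Thus $G(\mathcal E)$ is a product of indecomposable groups of Hirsch lengths $9$ and $17$. It is also a product of two indecomposable groups of Hirsch length $13$.

Next let $V$ consist of two vertices in each box of a grid with $k$ rows and $l$ columns. The edges are the sets having $l$ vertices in every row and $k$ in every column. Every row and every column is balanced. Let $I$ be any balanced set. Comparing the edges which have one vertex in each box shows that $I$ is a union of boxes. Let $x_{ij}\in\{0,1\}$ record whether it contains the box $(i,j)$.

For $i\ne i'$ and $j\ne j'$, there is an edge with two vertices in each of $(i,j)$ and $(i',j')$, none in $(i,j')$ or $(i',j)$, and one in every other box. Hence $x_{ij}+x_{i'j'}=x_{ij'}+x_{i'j}$, and we can write $x_{ij}=\alpha_i+\beta_j$. If neither $\alpha$ nor $\beta$ were constant, the $x_{ij}$ would take at least three values. So $I$ is a union of rows or a union of columns. The partitions into rows and into columns therefore give the required decompositions.
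\end{proof}

We end with an example showing why Section \ref{sec:free} works with characters of the center.

\begin{rem}\label{rem:lifts}
{\rm The test in Section 4 of the arXiv version of \cite{BMO} lifts polycyclic generating sequences of two factors of $G/Z(G)$ to $G$. It then asks whether the subgroups $H_1,H_2$ generated by the lifts have their centers in complementary factors of $Z(G)$. As stated there, its outcome depends on the lifts. Let $B=\langle a,b,c\rangle\rtimes\langle t\rangle\cong\Z^3\rtimes\Z$, with $a^t=ab$, $b^t=bc$ and $c^t=c$. Let $G=B\times B^*$, where $B^*$ is a second copy of $B$. The lifts $t,a,b$ and $t^*,a^*,b^*$ pass the test. The lifts $t,a,bc^*$ and $t^*,a^*,b^*$ fail it, since then $c^*\in Z(H_1)\cap Z(H_2)$. The subgroups $L_S$ involve no such choice.}
\end{rem}

\end{document}
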